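\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Congruences between Hilbert modular forms of half-integral weight and unary theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
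Let $f$ be a Hilbert modular form of half-integral weight over a totally real field, whose coefficients are algebraic integers.
Suppose that, modulo a non-zero ideal $\fa$, these coefficients are supported on finitely many square classes.
We prove that $f$ is congruent modulo $\fa$ to a sum of unary theta series of weight $1/2$.
The field, the weight, the level and the modulus are arbitrary.
\end{abstract}

\section{Introduction}

Cohen's Eisenstein series of weight $5/2$ (see \cite{cohen}) has the expansion
$$
	1-10q-70q^{4}-48q^{5}-120q^{8}-250q^{9}-240q^{12}-\cdots .
$$
Modulo $3$ it is congruent to $\sum_{n\in\mathbb{Z}} q^{n^{2}}$, and modulo $5$ to $\sum_{n\in\mathbb{Z}} q^{5n^{2}}$.
Thus a form whose exponents run through infinitely many square classes can lose all but finitely many of them on reduction.
In characteristic zero, a form supported on finitely many square classes is a combination of unary theta series.
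This is a theorem of Vign\'eras \cite{vigneras}; its representation-theoretic version, over any number field, is due to Gelbart and Piatetski-Shapiro \cite{gps}.
The corresponding problem for congruences arises because the coefficients are related to class numbers and to values of twisted $L$-functions.
To show that infinitely many of these are indivisible by a prime, one has to know which forms can degenerate in this way.

In this paper we shall solve the problem for Hilbert modular forms over every totally real field, and for every modulus (Theorem \ref{main}).
The closest earlier results concern forms over $\mathbb{Q}$.
Ono and Skinner \cite{onoskinner} and Bruinier \cite{bruinier} showed that a suitable eigenform can degenerate modulo only finitely many primes.
Bruinier's method gives congruences for the Hecke eigenvalues of a degenerate form, and it was developed further in \cite{bruinierono}, \cite{ahlgrenboylan} and \cite{abr}.
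Ahlgren, Choi and Rouse \cite{acr} identified the degenerate cusp forms in the plus space of level $4$, modulo a prime $p\ge 5$, when the weight is less than $p(p+3/2)$.
Choi and Lee \cite{choilee} treated further cases in level $4$.
For applications of Hilbert modular forms of half-integral weight modulo $p$ to class numbers, see \cite{takai} and \cite{hoang}.

We outline the proof.
If $a(\xi)$ denotes the coefficients of $f$, then the task is to show that $x\mapsto a(tx^{2})$ is periodic modulo $\fa$.
As in \cite{onoskinner} and \cite{bgs}, we multiply $f$ by a unary theta series to obtain a form of integral weight.
Once a single square class has been isolated, the product is supported on norms from a totally imaginary quadratic extension $K$, which we are free to choose.
Using the primes which are inert in $K$, we show that $a(tx^{2})$ does not change when $x$ is multiplied by an integer congruent to $1$ modulo a fixed ideal.
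This step is the analogue of Bruinier's congruences.
It says nothing about what happens as $x$ tends to zero at a prime dividing the level or the modulus.
For that we use the primes which split in $K$.
A discontinuity at $x=0$ becomes a discontinuity along a line in a completion of $K$, and the Hecke operators at split primes rotate this line into infinitely many positions.
This is impossible, because a modular form has only finitely many Hecke translates modulo $\fa$.

\section{Statement of the result}

Let $F$ be a totally real field of degree $d$, with ring of integers $\OO$ and different $\fd$.
We write $\xi_{1},\ldots,\xi_{d}$ for the real conjugates of $\xi\in F$.
Let $\mathcal{H}$ be the upper half-plane.
For $z\in\mathcal{H}^{d}$ and $\kappa\in\mathbb{Z}^{d}$ we put
$$
	q^{\xi}=\exp\Big(2\pi i\sum_{j}\xi_{j}z_{j}\Big),
	\qquad
	\xi^{\kappa}=\prod_{j}\xi_{j}^{\kappa_{j}}.
$$
A weight written as a single number is understood to be parallel.
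We shall write $\MM_{\kappa}(\fm)$ for the space of holomorphic Hilbert modular forms of weight $\kappa$ on the principal congruence subgroup $\Gamma(\fm)\subseteq\SL_{2}(\OO)$, and $\MM_{\kappa}$ for the union of these spaces.

A function $\varphi$ from $F$ to an abelian group will be called \emph{periodic} if it vanishes outside a fractional ideal and is invariant under translation by a non-zero ideal.
Given a totally positive $t\in F$ and a periodic function $\varphi:F\to\mathbb{C}$, we have the \emph{unary theta series}
$$
	\theta_{t,\varphi}=\sum_{y\in F}\varphi(y)q^{ty^{2}},
$$
which has weight $1/2$.
When $\varphi$ is the characteristic function of $\OO$ we write $\theta_{t}$, and we put $\theta=\theta_{1}$.

Let $f$ be a holomorphic Hilbert modular form of weight $\kappa-1/2$ on a congruence subgroup, in the sense of Shimura \cite{shimura87}.
The only properties of $f$ which we shall use are the following.
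\begin{itemize}
	\item[(A)]
	It has an expansion $f=\sum a(\xi)q^{\xi}$, where $\xi$ runs through zero and the totally positive elements of a fractional ideal.
	\item[(B)]
	The product of $f$ with any unary theta series lies in $\MM_{\kappa}$.
\end{itemize}
These properties are preserved by linear combinations, and by the substitutions $z\mapsto z+b$ and $z\mapsto z/t$ for $b\in F$ and totally positive $t\in F$.
Indeed, these substitutions preserve both $\MM_{\kappa}$ and the set of unary theta series.

Fix a number field $E\subset\mathbb{C}$, with ring of integers $\OO_{E}$, and a non-zero ideal $\fa\subseteq\OO_{E}$.
Congruences between series are meant coefficient by coefficient.

\begin{theorem}
	\label{main}
	Let $f$ have coefficients in $\OO_{E}$.
	Let $t_{1},\ldots,t_{s}$ ($s\ge 1$) be totally positive elements of $F$ in distinct square classes, and assume that $a(\xi)\in\fa$ for every non-zero $\xi$ outside these classes.
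	Then there are periodic functions $\varphi_{i}:F\to\frac{1}{2}\OO_{E}$ such that the series $\sum_{i}\theta_{t_{i},\varphi_{i}}$ has coefficients in $\OO_{E}$ and
	$$
		f\equiv\sum_{i=1}^{s}\theta_{t_{i},\varphi_{i}} \bmod \fa .
	$$
\end{theorem}

The converse is obvious, so the theorem characterizes the forms which are congruent to sums of unary theta series.

\begin{remark}
	The modulus may be composite or even, and it may have factors in common with the level or with the discriminant of $F$.
	The theta series need not have the same level as $f$.
	In the example of the introduction, $f$ has level $4$, whereas $\sum q^{5n^{2}}$ has level $20$.
\end{remark}

\begin{corollary}
	\label{constant}
	Let $f$ have coefficients in $\OO_{E}$.
	If $a(\xi)\in\fa$ for all $\xi\ne 0$, then $2a(0)\in\fa$.
\end{corollary}

The congruence $\theta\equiv 1\bmod 2$ shows that the factor $2$ is needed.

For the rest of the paper we fix a positive integer $N\in 2\fa$, and we let $A$ be the ring of algebraic numbers which are integral at every prime dividing $N$.
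The ideal $\fa A$ is principal, and $\fa A\cap\OO_{E}=\fa$.
For series with coefficients in $A$, a congruence modulo $\fa$ means a congruence modulo $\fa A$.

\section{Forms of integral weight}

The group $\SL_{2}(F)$ acts on $\MM_{\kappa}$ by the usual slash operator.
By strong approximation this extends to a smooth right action of $\SL_{2}(\mathbb{A}_{f})$, where $\mathbb{A}_{f}$ is the ring of finite adeles of $F$.
The action is compatible with multiplication of forms.
We write $K(\fm)=\prod_{v}K_{v}(\fm)$ for the closure of $\Gamma(\fm)$, and
$$
	n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},
	\qquad
	m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
$$
For $\alpha\in F^{\times}$ we have $(g|m(\alpha))(z)=\alpha^{\kappa}g(\alpha^{2}z)$.

Let $v$ be a prime of $F$ with uniformizer $\varpi$.
For $b\in F_{v}$, the element $n(b)$ multiplies the coefficient of $q^{\xi}$ by $\chi_{v}(\xi b)$, where $\chi_{v}$ is an additive character of $F_{v}$ with conductor $\fd^{-1}\OO_{v}$.
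Let $e_{v,j}$ be the operator which retains the terms with $\ord_{v}\xi\ge j$, including the constant term.
It is the average over $n(\varpi^{-j}\fd^{-1}\OO_{v})$.
It therefore preserves $\MM_{\kappa}$, commutes with $\SL_{2}(F_{v'})$ for $v'\ne v$, and satisfies
\begin{equation}
	\label{shift}
	(e_{v,j}g)|m(\varpi)=e_{v,j+2}\big(g|m(\varpi)\big).
\end{equation}

The transformation law of binary theta series may be stated as follows (see \cite{weil} and \cite{shimura87}).

\begin{theorem}
	\label{weilrep}
	Let $t,t'\in F$ be totally positive.
	For each prime $v$ there is a smooth action of $\SL_{2}(F_{v})$ on the locally constant, compactly supported functions on $F_{v}^{2}$, such that
	$$
		\Phi\mapsto\sum_{x,y\in F}\Phi(x,y)q^{tx^{2}+t'y^{2}}
	$$
	is an equivariant map from the restricted tensor product of these spaces to $\MM_{1}$.
	If $v\nmid 2\fd$ and $t,t'$ are units at $v$, then the characteristic function of $\OO_{v}^{2}$ is fixed by $\SL_{2}(\OO_{v})$.
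\end{theorem}

Let $g=\sum b(\xi)q^{\xi}$ be in $\MM_{\kappa}(\fm)$, so that $b(\xi)=0$ unless $\xi\in\fm^{-1}\fd^{-1}$.
Let $\ell$ be a totally positive prime element of $\OO$ with $\ell\equiv 1\bmod\fm$.
The Hecke operator $T_{\ell}$ preserves $\MM_{\kappa}(\fm)$, and is given by
\begin{equation}
	\label{hecke}
	T_{\ell}g=\sum_{\xi\in\fm^{-1}\fd^{-1}}\big(b(\ell\xi)+\ell^{\kappa-1}b(\xi/\ell)\big)q^{\xi}.
\end{equation}

\begin{lemma}
	\label{finite}
	Suppose that $N$ divides $\fm$ and that $g\in\MM_{\kappa}(\fm)$ has coefficients in $\OO_{E}$.
	As $\ell$ varies, the forms $T_{\ell}g$ fall into finitely many congruence classes modulo $N$.
\end{lemma}

\textit{Proof.}
Let $E'$ be generated by $E$ and the conjugates of $F$, and let $B=A\cap E'$.
By (\ref{hecke}), every $T_{\ell}g$ has coefficients in $B$.
An element of the finite dimensional space $\MM_{\kappa}(\fm)$ is determined by a fixed finite set of its coefficients.
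Hence the elements with coefficients in $B$ form a finitely generated $B$-module.
The lemma follows, since $B/NB$ is finite.
\hfill$\square$

\section{The $q$-expansion principle}

Let $p$ be a prime number and let $w$ be a valuation of $\overline{\mathbb{Q}}$ above $p$.
For a form $g$ with algebraic coefficients, we write $w(g)$ for the infimum of the valuations of its coefficients.
The first part of the next theorem is due to Shimura \cite{shimura75}, \cite{shimura78}.
The second is the $q$-expansion principle of Rapoport \cite[\S 6]{rapoport}; see also \cite{delignepappas} for the case in which $p$ ramifies in $F$.

\begin{theorem}
	\label{qexp}
	Let $g\in\MM_{\kappa}(\fm)$ have algebraic coefficients.
	\begin{itemize}
		\item[(i)]
		The coefficients of $g$ lie in a number field and have bounded denominators.
		For $\gamma\in\SL_{2}(F)$, the form $g|\gamma$ also has algebraic coefficients.
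		\item[(ii)]
		If $\fm$ is prime to $p$, then $w(g|\gamma)=w(g)$ for all $\gamma\in\SL_{2}(\OO)$.
	\end{itemize}
\end{theorem}

We shall need a version in which $p$ may divide the level.
It is usually obtained from the irreducibility of the Igusa tower, but it also follows directly from the theorem.

\begin{proposition}
	\label{action}
	Let $\fl$ be a prime of $F$ not dividing $p$, and let $g\in\MM_{\kappa}$ have algebraic coefficients.
	Then $w(g|\gamma)=w(g)$ for all $\gamma\in\SL_{2}(F_{\fl})$.
\end{proposition}

\textit{Proof.}
All forms in this proof have algebraic coefficients.
Put $G=\SL_{2}(F_{\fl})$ and $\Delta=\SL_{2}(\OO\otimes\mathbb{Z}_{p})$.
The actions of these groups commute, and the forms fixed by $\Delta$ are those of level prime to $p$.
For such forms the proposition follows from Theorem \ref{qexp}(ii), since $G$ is generated by $\SL_{2}(\OO_{\fl})$ and $n(F_{\fl})$, and the latter group multiplies coefficients by roots of unity.

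In general, we may assume that $g\ne 0$.
Choose an open normal subgroup $\Delta'$ of $\Delta$ fixing $g$.
Let $L$ be the field of quotients of $\Delta'$-invariant forms of equal weight.
By Gauss' lemma we have $w(g_{1}g_{2})=w(g_{1})+w(g_{2})$, so $w$ defines a valuation of $L$.
Let $L_{0}$ be the fixed field of the finite group $\Delta/\Delta'$.
On multiplying numerator and denominator by the other conjugates of the denominator, we see that each element of $L_{0}$ is a quotient of $\Delta$-invariant forms.
Thus $G$ fixes the restriction of $w$ to $L_{0}$, and permutes the finitely many extensions of this restriction to $L$.
But $G$ is generated by divisible subgroups, so it has no non-trivial finite quotient.
Hence $G$ fixes $w$ on $L$.

Finally, let $g^{*}$ be the product of the forms $g|\delta$ for $\delta\in\Delta/\Delta'$.
Then $g^{*}$ has level prime to $p$, and $g^{[\Delta:\Delta']}/g^{*}$ lies in $L$.
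The valuations of both are preserved by $G$, and so the valuation of $g$ is preserved too.
\hfill$\square$
\medskip

In particular, if $\fl\nmid N$ then $\SL_{2}(F_{\fl})$ preserves the forms with coefficients in $A$.
Since $\fa A$ is principal, it also preserves congruences modulo $\fa$.
The next lemma is a variant of a lemma of Mazur \cite[II.5.9]{mazur}.

\begin{lemma}
	\label{inert}
	Let $\fl\nmid N\fd$ be a prime with uniformizer $\varpi$.
	Let $g\in\MM_{\kappa}$ have coefficients $b(\xi)\in A$ and be fixed by $\SL_{2}(\OO_{\fl})$.
	Assume that $b(\xi)\equiv 0\bmod\fa$ whenever $\ord_{\fl}\xi=1$.
	Then
	$$
		h=\Nm\fl\cdot e_{\fl,2}g+g|m(\varpi)
	$$
	is congruent to its constant term modulo $\fa$.
	The same statement holds with equalities in place of congruences.
\end{lemma}

\textit{Proof.}
Let $K'$ be the subgroup of $\SL_{2}(F_{\fl})$ consisting of the matrices with integral diagonal entries, upper right entry in $\fl^{-1}\OO_{\fl}$ and lower left entry in $\fl\OO_{\fl}$.
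The right cosets of $K'\cap\SL_{2}(\OO_{\fl})$ in $K'$ are represented by the elements $n(b)$ with $b\in\fl^{-1}\OO_{\fl}/\OO_{\fl}$, together with
$$
	\begin{pmatrix}0&-\varpi^{-1}\\ \varpi&0\end{pmatrix}
	=
	\begin{pmatrix}0&-1\\1&0\end{pmatrix}m(\varpi).
$$
Summing over these, we find that $\Nm\fl\cdot e_{\fl,1}g+g|m(\varpi)$ is fixed by $K'$.
By hypothesis this form is congruent to $h$.
On the other hand, $h$ itself is fixed by $n(\varpi^{-2})$.

The stabilizer of the congruence class of $h$ therefore contains $K'$ and $n(\varpi^{-2})$.
It then contains
$$
	n(\varpi^{-2})\begin{pmatrix}1&0\\-\varpi^{2}&1\end{pmatrix}n(\varpi^{-2})
	\begin{pmatrix}0&-\varpi^{-1}\\ \varpi&0\end{pmatrix}
	=m(\varpi^{-1}),
$$
and hence all of $n(F_{\fl})$.
For $\xi\ne 0$ we may choose $b\in F_{\fl}$ with $\chi_{\fl}(\xi b)\ne 1$.
Since $\fl\nmid N$, the number $\chi_{\fl}(\xi b)-1$ is a unit of $A$.
It follows that the coefficient of $q^{\xi}$ in $h$ is zero modulo $\fa$.
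The proof for equalities is identical.
\hfill$\square$

\section{Inert primes}

In this section and the next we consider forms supported on one square class.

\begin{definition}
	Let $f$ satisfy (A) and (B), with coefficients in $\OO_{E}$, and let $\fn$ be a non-zero ideal divisible by $4N\fd$.
	We shall call $f$ \emph{reduced of level $\fn$} if
	\begin{itemize}
		\item[(i)]
		the forms $f\theta$ and $\theta^{2}$ are fixed by $K(\fn)$;
		\item[(ii)]
		there is a prime $\fr$ dividing $\fn$ but not $2$, such that $a(\xi)\in\fa$ unless $\xi=x^{2}$ for some $x\in F^{\times}$ which is a unit at $\fr$.
	\end{itemize}
\end{definition}

Let $S$ be the set of primes dividing $\fn$, and let $\OO_{S}$ be the ring of $S$-integers of $F$.
We put
$$
	F_{S}=\prod_{v\in S}F_{v},
	\qquad
	U=\prod_{v\in S}(1+\fn\OO_{v}),
$$
and for $x\in F^{\times}$ we let $c(x)$ be the class of $a(x^{2})$ in $\OO_{E}/\fa$.
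By (i), $f$ is invariant under translation by $\fn$.
Hence $c(x)=0$ unless $x^{2}\in\fn^{-1}\fd^{-1}$, and in particular $c$ is supported on $\OO_{S}$.

\begin{proposition}
	\label{mult}
	Let $f$ be reduced of level $\fn$.
	Then
	\begin{equation}
		\label{invariance}
		c(\alpha x)=c(x)
		\qquad\hbox{for all $\alpha\in 1+\fn$ and all non-zero $x\in\OO_{S}$.}
	\end{equation}
\end{proposition}

\textit{Proof.}
Fix $\alpha$.
Choose a totally positive $D\in\OO$ such that $-D$ is a non-square unit at $\fr$ and at every prime dividing $\alpha$.
If $v$ is one of these primes, then
\begin{equation}
	\label{anisotropic}
	\ord_{v}(x^{2}+Dy^{2})=2\min(\ord_{v}x,\ord_{v}y).
\end{equation}
Put $g=f\theta_{D}$ and $g_{0}=\theta\theta_{D}$, so that
\begin{equation}
	\label{cross}
	g\cdot\theta^{2}=g_{0}\cdot f\theta .
\end{equation}

Let $\fl$ divide $\alpha$.
By Theorem \ref{weilrep}, $g_{0}$ is fixed by $\SL_{2}(\OO_{\fl})$, and by (\ref{cross}) so is $g$.
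In view of (\ref{anisotropic}), Lemma \ref{inert} applies to $g$.
Furthermore (ii) and (\ref{anisotropic}) give $e_{\fr,1}g\equiv 0$.
The form $h$ of the lemma therefore satisfies $h\equiv e_{\fr,1}h\equiv 0$; that is,
$$
	g|m(\varpi)\equiv-\Nm\fl\cdot e_{\fl,2}g \bmod\fa .
$$
For $g_{0}$ the same relation holds with equality, because a constant form of weight $1$ is zero.

Let $m_{\alpha}\in\SL_{2}(\mathbb{A}_{f})$ have component $m(\alpha)$ at the primes dividing $\alpha$, and component $1$ elsewhere.
Define
$$
	P=\prod_{\fl\mid\alpha}e_{\fl,\,2\ord_{\fl}\alpha},
	\qquad
	\epsilon=\prod_{\fl\mid\alpha}(-\Nm\fl)^{\ord_{\fl}\alpha}\in A^{\times}.
$$
Iterating the last relation, with the help of (\ref{shift}) and Proposition \ref{action}, we obtain $g|m_{\alpha}\equiv\epsilon Pg$ and $g_{0}|m_{\alpha}=\epsilon Pg_{0}$.
By (\ref{anisotropic}) these relations read
$$
	g|m_{\alpha}\equiv\epsilon\,(Pf)(z)\,\theta_{D}(\alpha^{2}z),
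	\qquad
	g_{0}|m_{\alpha}=\epsilon\,\theta(\alpha^{2}z)\,\theta_{D}(\alpha^{2}z).
$$
At each prime $v\nmid\alpha$ we have $m(\alpha)\in K_{v}(\fn)$.
Hence $m_{\alpha}$ acts on $\theta^{2}$ and on $f\theta$ in the same way as the global element $m(\alpha)$.
Since $\alpha\equiv 1\bmod N$, this gives
$$
	\theta^{2}|m_{\alpha}\equiv\theta(\alpha^{2}z)^{2},
	\qquad
	(f\theta)|m_{\alpha}\equiv f(\alpha^{2}z)\,\theta(\alpha^{2}z).
$$
We now apply $m_{\alpha}$ to (\ref{cross}).
The theta series which occur have constant term $1$, so they are invertible as formal series and may be cancelled.
What remains is $Pf\equiv f(\alpha^{2}z)$.
Comparing the coefficients of $q^{\alpha^{2}x^{2}}$ gives (\ref{invariance}).
\hfill$\square$

\begin{lemma}
	\label{descend}
	Let $c$ be any function satisfying (\ref{invariance}).
	There is a unique $U$-invariant function $\psi$ on $F_{S}^{\times}$ which agrees with $c$ on $\OO_{S}\setminus\{0\}$.
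\end{lemma}

\textit{Proof.}
As $\OO_{S}$ is dense in $F_{S}$, it meets every coset of $U$.
Suppose that $x,x'\in\OO_{S}$ lie in the same coset.
The denominator of $x'/x$ is prime to $\fn$, so there is an $\alpha\in 1+\fn$ for which $\beta=\alpha x'/x$ is integral.
Then $\beta\in 1+\fn$, and $c(x')=c(\alpha x')=c(\beta x)=c(x)$.
\hfill$\square$

\section{Split primes}

Let $f$ be reduced of level $\fn$, and let $\psi$ be the function given by Proposition \ref{mult} and Lemma \ref{descend}.
It is even and locally constant on $F_{S}^{\times}$.
In this section we study its behaviour near the points of $F_{S}$ at which some coordinate vanishes.

Choose a totally positive $D\in\OO$ such that no prime of $S$ splits in $K=F(\sqrt{-D})$.
There are infinitely many such fields $K$, so we may also assume that the only roots of unity in $K$ are $\pm 1$.
The algebra $K_{S}=K\otimes_{F}F_{S}$ is a product of fields $K_{v}$, one for each $v\in S$.
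Let $R$ be the integral closure of $\OO_{S}$ in $K$.
Since $2$ is invertible in $\OO_{S}$, we have
$$
	R=\OO_{S}\oplus\fb\sqrt{-D}
$$
for some fractional ideal $\fb$ of $\OO_{S}$.
By a \emph{split element} we shall mean a generator of a prime ideal of $R$ which is different from its conjugate.

\begin{lemma}
	\label{dense}
	The split elements are dense in $K_{S}^{\times}$, even if we discard those lying above a finite set of primes.
	If $\fm$ is divisible by $\fn$, then the split elements in $1+\fm\OO_{K}$ are dense in an open subgroup of $K_{S}^{\times}$.
\end{lemma}

\textit{Proof.}
Given a non-empty open set $W\subseteq K_{S}^{\times}$, choose $u\in K^{\times}\cap W$.
Let $\mathfrak{u}$ be the part of the ideal $u\OO_{K}$ prime to $S$.
Take a modulus prime to $\mathfrak{u}$ and divisible by high powers of the primes above $S$.
The ray class of $\mathfrak{u}$ contains infinitely many primes which are split over $F$.
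If $\beta\mathfrak{u}$ is one of them, with $\beta$ congruent to $1$ for this modulus, then $\beta u$ is a split element in $W$.

For the second statement, let $W$ lie in $\prod_{v\in S}(1+\fm\OO_{K_{v}})$.
Choose $u$ congruent to $1$ modulo $\fm$, and take the modulus to be divisible by $\fm$.
\hfill$\square$
\medskip

Let $\varphi$ be the characteristic function of the set of $y\in\fb$ whose image in $F_{S}$ lies in $U$.
This function is periodic, so
$$
	g=f\theta_{D,\varphi}=\sum b(\xi)q^{\xi}
$$
lies in $\MM_{\kappa}(\fm)$ for some $\fm$ divisible by $\fn$.
Let $Z\subset K_{S}$ be the set of elements having trace zero at some $v\in S$.
It is closed and nowhere dense.
Define $\Psi:K_{S}\to\OO_{E}/\fa$ by
$$
	\Psi(x+y\sqrt{-D})=
	\begin{cases}
		\psi(x)&\hbox{if $x\in F_{S}^{\times}$ and $y\in\pm U$,}\\
		0&\hbox{otherwise.}
	\end{cases}
$$
This function is locally constant outside $Z$.

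\begin{lemma}
	\label{twoterms}
	Let $\lambda$ and $\mu$ be split elements lying above different primes of $F$.
	Then in $\OO_{E}/\fa$ we have
	$$
		b(\lambda\bar\lambda\mu\bar\mu)=\Psi(\lambda\mu)+\Psi(\bar\lambda\mu).
	$$
\end{lemma}

\textit{Proof.}
We have $b(\xi)=\sum_{y}a(\xi-Dy^{2})\varphi(y)$.
Since $f$ is reduced, this is congruent to the sum of $\psi(x)\varphi(y)$ over the solutions of $x^{2}+Dy^{2}=\xi$, where $x\in\OO_{S}\setminus\{0\}$ is taken up to sign.
The sets $U$ and $-U$ are disjoint.
Hence $b(\xi)$ is the sum of $\Psi(u)$ over the elements $u\in R$ of norm $\xi$, taken up to sign and conjugation.

Now let $\xi=\lambda\bar\lambda\mu\bar\mu$.
By unique factorization of ideals, $u$ is the product of one of $\lambda\mu$, $\bar\lambda\mu$, $\lambda\bar\mu$, $\bar\lambda\bar\mu$ with a unit of $R$ of norm $1$.
No prime of $S$ splits, and $K$ is totally imaginary, so such a unit has absolute value $1$ at every place.
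It is therefore a root of unity, and equals $\pm 1$.
Thus there are exactly two classes, represented by $\lambda\mu$ and $\bar\lambda\mu$.
\hfill$\square$

\begin{proposition}
	\label{extend}
	The function $\psi$ extends to a locally constant function on $F_{S}$.
\end{proposition}

\textit{Proof.}
Let $x_{0}\in F_{S}$.
Since $F_{S}^{\times}$ is dense, it is enough to show that $\psi$ is constant on the intersection of $F_{S}^{\times}$ with some neighbourhood of $x_{0}$.
Put $u_{0}=x_{0}+\sqrt{-D}$.
Each $K_{v}$ is a field, so $u_{0}\in K_{S}^{\times}$.

Let $\Lambda$ be the set of split elements in $1+\fm\OO_{K}$.
For $\lambda\in\Lambda$, the norm $\lambda\bar\lambda$ is a totally positive prime element of $\OO$, congruent to $1$ modulo $\fm$.
By Lemma \ref{finite} there are $\lambda_{1},\ldots,\lambda_{r}\in\Lambda$ such that every $\lambda\in\Lambda$ satisfies
\begin{equation}
	\label{pigeon}
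	T_{\lambda\bar\lambda}\,g\equiv T_{\lambda_{i}\bar\lambda_{i}}\,g\bmod\fa
\end{equation}
for some $i$.

We claim that $\lambda\in\Lambda$ may be chosen so that none of the points
\begin{equation}
	\label{points}
	\bar\lambda\lambda^{-1}u_{0},
	\qquad
	\lambda_{j}\lambda^{-1}u_{0},
	\qquad
	\bar\lambda_{j}\lambda^{-1}u_{0}
	\qquad(1\le j\le r)
\end{equation}
lies in $Z$.
At each $v\in S$, the requirement is that
$$
	\tr(\bar\lambda^{2}u_{0}),\qquad
	\tr(\lambda_{j}\bar\lambda u_{0}),\qquad
	\tr(\bar\lambda_{j}\bar\lambda u_{0})
$$
should all be non-zero, where $\tr$ is the trace from $K_{v}$ to $F_{v}$.
These are polynomial functions of $\lambda$ on the $F_{v}$-vector space $K_{v}$.
None is identically zero, because the trace form is non-degenerate and the squares span $K_{v}$.
The requirement therefore holds on a dense open subset of $K_{S}^{\times}$, and the claim follows from Lemma \ref{dense}.

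Fix such a $\lambda$, and an index $i$ as in (\ref{pigeon}).
Let $\mu$ be a split element which does not lie above $\lambda\bar\lambda$ or $\lambda_{i}\bar\lambda_{i}$.
Comparing the coefficients of $q^{\mu\bar\mu}$ in (\ref{pigeon}), we find from (\ref{hecke}) that
$$
	b(\lambda\bar\lambda\mu\bar\mu)\equiv b(\lambda_{i}\bar\lambda_{i}\mu\bar\mu)\bmod\fa .
$$
(If $\mu\bar\mu\notin\fm^{-1}\fd^{-1}$, then both sides are zero.)
By Lemma \ref{twoterms},
$$
	\Psi(\lambda\mu)=\Psi(\lambda_{i}\mu)+\Psi(\bar\lambda_{i}\mu)-\Psi(\bar\lambda\mu).
$$
Since the points (\ref{points}) are outside $Z$, the right hand side is constant for $\mu$ in some open neighbourhood $W$ of $\lambda^{-1}u_{0}$ in $K_{S}^{\times}$.
By Lemma \ref{dense}, $\Psi$ is then constant on a dense subset of $\lambda W$.
As $\Psi$ is locally constant outside $Z$, it is constant on all of $\lambda W\setminus Z$.
But $\lambda W$ is a neighbourhood of $u_{0}$, and $\Psi(x+\sqrt{-D})=\psi(x)$ for $x\in F_{S}^{\times}$.
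This proves the proposition.
\hfill$\square$

\section{Proofs of the main results}

We now let $f$ be as in Theorem \ref{main}.

\begin{proposition}
	\label{periodic}
	For each $i$, the function $x\mapsto a(t_{i}x^{2})\bmod\fa$ on $F^{\times}$ is the restriction of a periodic function on $F$.
\end{proposition}

\textit{Proof.}
After renumbering and rescaling $z$, we may assume that $i=1$ and $t_{1}=1$.
As before, let $c(x)$ be the class of $a(x^{2})$.
Choose $\fn$ divisible by $4N\fd$ such that $K(\fn)$ fixes $f\theta$, and such that each $K_{v}(\fn)$ fixes the characteristic function of $\OO_{v}^{2}$ in the action of Theorem \ref{weilrep} for $t=t'=1$.
Let $S$ be the set of primes dividing $\fn$.
The exponents of $f$ lie in $\fn^{-1}\fd^{-1}$.

Call a square-free ideal $\fq\ne\OO$ \emph{separating} if it is prime to $\fn$, and each of $t_{2},\ldots,t_{s}$ is a non-square in $F_{v}$ for some $v\mid\fq$.
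A non-square of $F$ remains a non-square at infinitely many primes, so there are separating ideals prime to any given non-zero ideal.
For a separating $\fq$, let $f_{\fq}$ be the sum of the terms $a(\xi)q^{\xi}$ for which $\xi$ is a non-zero square modulo each prime factor of $\fq$.
Then
$$
	f_{\fq}\equiv\sum_{x}c(x)q^{x^{2}}\bmod\fa,
$$
where $x$ runs, up to sign, through the elements of $F^{\times}$ which are units at $\fq$.

We claim that $f_{\fq}$ is reduced of level $\fn\fq^{e}$ for large $e$.
It is a linear combination of the translates $f(z+b)$ with $b\in\fn\fq^{-1}$, so it satisfies (A) and (B).
It is thus enough to show that $f(z+b)\theta(z)$ is fixed by $K_{v}(\fn)$ for all $v\nmid\fq$.
For such $v$ we have $n(b)\in K_{v}(\fn)$, so this group fixes $(f\theta)(z+b)$ and $\theta(z+b)^{2}$.
It also fixes $\theta(z)\theta(z+b)$, which is a binary theta series whose component at $v$ is the characteristic function of $\OO_{v}^{2}$.
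The claim follows from the identity
$$
	f(z+b)\theta(z)=\frac{(f\theta)(z+b)\cdot\theta(z)\theta(z+b)}{\theta(z+b)^{2}}.
$$

Next we show that $c$ satisfies (\ref{invariance}).
Given $\alpha$ and $x$, choose coprime separating ideals $\fq$ and $\fq'$ at which both are units.
Choose $\beta\in\OO$ with
$$
	\beta\equiv 1\bmod\fn\fq^{e},
	\qquad
	\alpha\beta\equiv 1\bmod\fn(\fq')^{e},
$$
where $e$ is large.
Proposition \ref{mult} applied to $f_{\fq}$ gives $c(\beta\alpha x)=c(\alpha x)$.
Applied to $f_{\fq'}$ it gives $c(\alpha\beta x)=c(x)$.
Hence $c(\alpha x)=c(x)$.

Lemma \ref{descend} now provides a function $\psi$ on $F_{S}^{\times}$.
The corresponding function for $f_{\fq}$ is the product of $\psi$ with the characteristic function of $\prod_{v\mid\fq}\OO_{v}^{\times}$.
Applying Proposition \ref{extend} to $f_{\fq}$, and setting the coordinates at $\fq$ equal to $1$, we see that $\psi$ extends to a locally constant function on $F_{S}$.
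The extension has compact support, since the exponents of $f$ lie in a fractional ideal.
It is therefore invariant under translation by an open subgroup of $F_{S}$.
Its restriction to $\OO_{S}$, extended by zero to $F$, is the required periodic function.
\hfill$\square$
\medskip

\textit{Proof of Theorem \ref{main}.}
By Proposition \ref{periodic} we may choose even periodic functions $c_{i}:F\to\OO_{E}$ with $c_{i}(x)\equiv a(t_{i}x^{2})\bmod\fa$ for all $x\ne 0$.
Put
$$
	\Theta=\frac{1}{2}\sum_{i}\theta_{t_{i},c_{i}},
	\qquad
	\delta=2a(0)-\sum_{i}c_{i}(0).
$$
The non-constant coefficients of $\Theta$ lie in $\OO_{E}$ and are congruent to those of $f$, so that
$$
	2f-2\Theta\equiv\delta\bmod 2\fa .
$$
We shall show that $\delta\in\fa$.

Let $\vartheta=\sum r(\xi)q^{\xi}$ be the sum of $q^{y^{2}}$ over $y\in 1+4\OO$.
The forms $g=2f\vartheta$ and $g'=2\Theta\vartheta$ have integral weights and coefficients in $\OO_{E}$, and
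$$
	g-g'\equiv\delta\vartheta\bmod 2\fa .
$$
Choose a common level $\fm$ for them which is divisible by $4N\fd$.
By Lemma \ref{finite}, there are totally positive prime elements $\ell,\ell'\equiv 1\bmod\fm$, generating different ideals, such that
$$
	T_{\ell}g-T_{\ell}g'\equiv T_{\ell'}g-T_{\ell'}g'\bmod 2\fa .
$$
We compare the coefficients of $q^{\ell}$ using (\ref{hecke}), in which the factor depending on the weight is now congruent to $1$.
On the left we obtain $\delta(r(\ell^{2})+r(1))=2\delta$.
On the right we obtain $\delta r(\ell\ell')=0$.
Thus $2\delta\in 2\fa$, and so $\delta\in\fa$.

Finally, add to $c_{1}$ the characteristic function of $\OO$ multiplied by $\delta$.
This does not change the non-constant coefficients of $\Theta$ modulo $\fa$, and it makes the constant term equal to $a(0)$.
The theorem follows with $\varphi_{i}=c_{i}/2$.
\hfill$\square$
\medskip

\textit{Proof of Corollary \ref{constant}.}
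In the preceding proof we may take $s=1$, $t_{1}=1$ and $c_{1}=0$.
Then $\delta=2a(0)$, and we have shown that $\delta\in\fa$.
\hfill$\square$

\end{document}
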